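# A short proof of the lower bound for the number of edges of a symmetric edge polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codenotti, Riccardi and Venturello proved that the symmetric edge polytope of a connected graph $G=(V,E)$ has at least $|E|(2|V|-5)+|E_3|$ edges, where $E_3$ is the set of edges of $G$ lying in a triangle. They also determined the extremal graphs. We give a short, self-contained proof of both results. A double count reduces the bound to one inequality at each vertex of $G$, which follows from a spanning tree and two quadratic inequalities.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected simple graph with $n$ vertices and $m$ edges, and $E_3$ is the set of its edges that lie in a triangle. The *symmetric edge polytope* of $G$ is
$$P_G=\operatorname{conv}\{\pm(e_x-e_y): \{x,y\}\in E\}\subset\mathbb R^V .$$
We write $f_1(P_G)$ for its number of edges.

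**Theorem** (Codenotti–Riccardi–Venturello [1, Theorems A and B]). *For every connected graph $G$,*
$$f_1(P_G)\ \ge\ m(2n-5)+|E_3|.$$
*For $n\ge3$, equality holds if and only if $G$ is $K_n$, or $K_{1,1,n-2}$, or $K_{2,n-2}$ with $n\geq 4$.*

For $n=1$ both sides are $0$, and for $n=2$ the right side is $-1$, so from now on we assume $n\ge3$. The restrictions on $n$ in the equality statement are not spelled out in [1], but they are needed. For example, $P_{K_{2,1}}$ is a quadrilateral, while the bound is $2$.

**Previous work.** The only earlier proof I know is the original one [1, Sections 3–4]. It writes the difference of the two sides as a sum of contributions of the *edges* of $G$. Each contribution is estimated by rebuilding $G$ from that edge in five stages while tracking equivalence classes of 4-cycles. A contribution can be negative, so a further case analysis shows that this happens for at most one edge and that another edge compensates for it. The equality case needs more case analysis and a computation on five-vertex graphs.

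The theorem was motivated by the Ohsugi–Tsuchiya conjecture that the $h^*$-polynomial of $P_G$ is $\gamma$-nonnegative. In [1] it is used to recover the inequality $\gamma_2\ge0$ of D'Alì, Juhnke-Kubitzke, Köhne and Venturello [2]. Ferroni [3] has since disproved the full conjecture. Higashitani and Mori [4] showed that the same three families of graphs characterize Minkowski decomposability of $P_G$. They quote the edge bound but do not reprove it.

**What is new.** We distribute the count over the *vertices* of $G$ in such a way that every vertex satisfies its own share of the inequality (Lemma 3). This local statement strengthens the bound and removes the need for compensation. The proof uses no induction, no equivalence classes of cycles and no enumeration of small graphs. The extremal graphs are read off from the same local inequality.

The description of the edges of $P_G$ in Lemma 1 is known [1, Lemma 3.2], and counting pairs of arcs on directed 3- and 4-cycles goes back to [2]. We include a proof of Lemma 1, so nothing below depends on a cited result.

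## 2. The edges of the polytope

Each edge $\{x,y\}$ of $G$ gives two opposite *arcs* $xy$ and $yx$. We identify the arc $xy$ with the point $e_y-e_x$. These $2m$ points lie on a sphere, so all of them are vertices of $P_G$.

Call a cycle *short* if it has length 3 or 4. Call a pair of distinct arcs *bad* if they lie on a common directed short cycle. A pair of opposite arcs is never bad.

**Lemma 1.** *Two distinct arcs span an edge of $P_G$ if and only if they are not opposite and do not form a bad pair.*

*Proof.* Two arcs span an edge exactly when, for some $\varphi:V\to\mathbb R$, they are the only arcs $xy$ that maximize the increment $\varphi(y)-\varphi(x)$.

Suppose such a $\varphi$ exists, with maximum increment $M$. There are more than two arcs, so $\varphi$ is not constant and $M>0$. Hence the two arcs are not opposite. If they lay on a directed short cycle, each of its one or two remaining arcs would have increment greater than $-M$, because its opposite is not a maximizer. The increments around the cycle would then have a positive sum, which is impossible.

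Conversely, take a pair that is neither opposite nor bad. In each case below, the given $\varphi$, extended by $0$, has exactly these two arcs as maximizers.

* *Arcs $ax,ay$ with a common tail.* Put $\varphi(a)=-1$ and $\varphi(x)=\varphi(y)=1$. For a common head, change the signs.
* *Consecutive arcs $xa,ay$.* Here $x$ and $y$ are nonadjacent, and $a$ is their only common neighbour. Put $\varphi(x)=-3$ and $\varphi(y)=3$. Put $\varphi=-1$ on the neighbours of $x$ other than $a$, and $\varphi=1$ on the neighbours of $y$ other than $a$.
* *Disjoint arcs $ab,xy$.* At least one of $\{b,x\}$ and $\{y,a\}$ is not an edge. By symmetry, assume $\{y,a\}$ is not. Give $a,b,x,y$ the values $-2,1,-1,2$ respectively. ∎

Let $B$ be the number of unordered bad pairs. There are $4\binom m2$ pairs of distinct non-opposite arcs, so Lemma 1 gives $f_1(P_G)=2m(m-1)-B$. Put $c=m-n+1$. The inequality of the Theorem is then equivalent to
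$$B\ \le\ (2c+1)m-|E_3|, \tag{1}$$
with the same cases of equality.

## 3. Proof of the inequality

Let $N(v)$ be the set of neighbours of $v$. For $x\ne v$, let $k(v,x)=|N(v)\cap N(x)|$. Define
$$T_v=\{x\in N(v): k(v,x)\ge1\},\qquad S_v=\{x\notin N(v)\cup\{v\}: k(v,x)\ge2\}.$$
Then $\sum_v|T_v|=2|E_3|$, and
$$\text{a path } v,u,x \text{ lies on a short cycle}\iff x\in T_v\cup S_v. \tag{2}$$
Let $p_v$ be the number of ordered pairs $(u,w)$ of distinct neighbours of $v$ such that the path $u,v,w$ lies on a short cycle. Give $v$ the weight
$$q_v=p_v+\sum_{x\in T_v\cup S_v}k(v,x)^2 .$$

**Lemma 2.** $\sum_v q_v=2B$.

*Proof.* The arcs of a bad pair are either consecutive or disjoint. Let $B_1$ and $B_2$ count the two kinds. We count the consecutive pairs first by their middle vertex and then, using (2), by their first vertex:
$$B_1=\sum_v p_v,\qquad B_1=\sum_v\sum_{x\in T_v\cup S_v}k(v,x).$$
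An ordered bad pair $(vu,xw)$ of disjoint arcs is given by distinct vertices $v,x$ and an ordered pair $(u,w)$ of distinct common neighbours of them. Hence
$$2B_2=\sum_v\sum_{x\in T_v\cup S_v}k(v,x)\bigl(k(v,x)-1\bigr).$$
Add the three equations. ∎

**Lemma 3.** *Every vertex $v$ satisfies $q_v\le(2c+1)\deg v-|T_v|$.*

*Proof.* Write $d=\deg v$, $T=T_v$, $S=S_v$ and $k_x=k(v,x)$.

Take a spanning tree containing all edges at $v$. It omits exactly $c$ edges of $G$. These include all $\frac12\sum_{x\in T}k_x$ edges inside $N(v)$ and, for each $x\in S$, at least $k_x-1$ edges from $x$ to $N(v)$. Therefore
$$\sum_{x\in T}k_x+2\sum_{x\in S}(k_x-1)\le 2c. \tag{3}$$

For $u\in N(v)$, let $p(u)$ be the number of pairs counted by $p_v$ whose first entry is $u$. Let $r(u)$ be the number of neighbours of $u$ in $S$, plus $1$ if $u\in T$. If $r(u)=0$, then $u$ has no neighbour in $T\cup S$, so by (2) the edge $\{v,u\}$ lies on no short cycle, and $p(u)=0$. If $r(u)\ge1$, then $d\ge2$, and trivially $p(u)\le d-1$. In both cases
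$$p(u)\le 1+(d-2)\,r(u). \tag{4}$$
Summing over $u$ gives $p_v\le d+(d-2)\bigl(|T|+\sum_{x\in S}k_x\bigr)$.

Finally, $1\le k_x\le d-1$ for $x\in T$, and $2\le k_x\le d$ for $x\in S$. Expanding $(k_x-1)(d-1-k_x)\ge0$ and $(k_x-2)(d-k_x)\ge0$ respectively gives
$$k_x^2+d-2\le dk_x-1\quad(x\in T),\qquad k_x^2+(d-2)k_x\le 2d(k_x-1)\quad(x\in S). \tag{5}$$

Applying (4), (5) and (3) in turn, we obtain
$$
\begin{aligned}
q_v&\le d+\sum_{x\in T}\bigl(k_x^2+d-2\bigr)+\sum_{x\in S}\bigl(k_x^2+(d-2)k_x\bigr)\\
&\le d-|T|+d\Bigl(\sum_{x\in T}k_x+2\sum_{x\in S}(k_x-1)\Bigr)\\
&\le d-|T|+2cd. \qquad ∎
\end{aligned}
$$

Summing Lemma 3 over all vertices and using Lemma 2 gives $2B\le 2(2c+1)m-2|E_3|$. This is (1), so the inequality of the Theorem is proved.

## 4. The case of equality

**Necessity.** Suppose equality holds in (1). Then (4) and (5) are equalities at every vertex $v$. Equality in (4) is impossible when $r(u)=0$. When $r(u)\ge1$, it forces $p(u)=d-1$ and $(d-2)(r(u)-1)=0$. So, in the notation of the last proof:

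* **(a)** Every path with two edges lies on a short cycle.
* **(b)** If $v$ has degree $d\ge3$, then $r(u)=1$ for all $u\in N(v)$.
* **(c)** For every $v$ and every $x\in T$, we have $k_x\in\{1,d-1\}$.

Let $v$ be a vertex of maximum degree $d$. Since $n\ge 3$, we have $d\ge2$. If $d=2$, then (a) and connectedness show that $G$ is a short cycle, that is, $K_3$ or $K_{2,2}$. Assume now that $d\ge3$.

*Case 1: $S\ne\varnothing$.* Choose $x\in S$ and a common neighbour $u$ of $v$ and $x$. By (b), $u\notin T$, and $x$ is the only neighbour of $u$ in $S$.

Let $w$ be any other neighbour of $v$. By (a), the path $u,v,w$ lies on a short cycle. Since $u\notin T$, this is a 4-cycle whose fourth vertex is not adjacent to $v$. That vertex lies in $S$, so it is $x$. Thus $x$ is adjacent to all of $N(v)$, and $N(x)=N(v)$ because $d$ is the maximum degree.

Now (b) gives $T=\varnothing$ and $S=\{x\}$. By (a) and (2), the vertices of $N(v)$ have no neighbours other than $v$ and $x$. Since $G$ is connected, $G=K_{2,n-2}$.

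*Case 2: $S=\varnothing$.* By (a) and (2), no vertex is at distance two from $v$, so $d=n-1$. By (b), $T=N(v)$. By (c), every $x\ne v$ has degree $k_x+1\in\{2,n-1\}$. If no vertex has degree 2, then $G=K_n$.

Otherwise, let $u$ have degree 2, with neighbours $v$ and $y$, and let $w\notin\{u,v,y\}$. A short cycle containing the path $u,v,w$ must use the edge $\{u,y\}$, so (a) shows that $w$ is adjacent to $y$. Since $w$ is not adjacent to $u$, it has degree 2. Thus every vertex other than $v$ and $y$ has neighbourhood $\{v,y\}$, and $G=K_{1,1,n-2}$.

**Sufficiency.** The last two equations in the proof of Lemma 2 give
$$B=\sum_{\{v,x\}} k(v,x)\bigl(k(v,x)+1\bigr),$$
where the sum runs over unordered pairs of vertices that are adjacent or have at least two common neighbours. With $s=n-2$, this yields the following values.

| $G$ | $m$ | $c$ | $\lvert E_3\rvert$ | $B$ |
|---|---|---|---|---|
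| $K_n$ | $\binom n2$ | $\binom{n-1}2$ | $m$ | $\binom n2(n-2)(n-1)$ |
| $K_{2,s}$, $s\ge2$ | $2s$ | $s-1$ | $0$ | $s(s+1)+6\binom s2=2s(2s-1)$ |
| $K_{1,1,s}$ | $2s+1$ | $s$ | $m$ | $s(s+1)+6\binom s2+4s=2s(2s+1)$ |

In each row $B=(2c+1)m-|E_3|$. This completes the proof of the Theorem. ∎
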